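\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\ch}{ch}

\title{The Berger--Coburn--Lebow Problem for Polynomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every non-zero polynomial ideal in $n\leq 3$ variables, the $C^*$-algebra generated by the coordinate functions on its closure in $H^2(\D^n)$ is unitarily equivalent to the Toeplitz algebra of the polydisc. The bound is sharp: for each $n\geq 4$, principal ideals already give infinitely many non-isomorphic $C^*$-algebras. For a generic principal ideal, the unitary equivalence holds in every dimension.
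\end{abstract}

\section{Introduction}

By Beurling's theorem, the restriction of the unilateral shift to a non-zero invariant subspace is again the unilateral shift. This fails in several variables. Let $M\neq 0$ be a \emph{submodule} of the Hardy space $H^2(\D^n)$, that is, a closed subspace invariant under $z_1,\dots,z_n$, and put
$$
R_j=z_j|_M,\qquad \cT(M)=C^*(R_1,\dots,R_n)\subseteq \mathcal{B}(M).
$$
For $n\geq 2$, distinct submodules of finite codimension never give unitarily equivalent tuples $(R_1,\dots,R_n)$ (see \cite{CG}). One can ask whether the $C^*$-algebra forgets the difference. Write $\cT_n=\cT(H^2(\D^n))$, which is the $n$-th tensor power of the Toeplitz algebra. Is there a unitary $u:M\to H^2(\D^n)$ such that
\begin{equation}\label{bcl}
u\,\cT(M)\,u^*=\cT_n\,?
\end{equation}

Berger, Coburn and Lebow \cite{BCL} asked this for submodules of finite codimension in $H^2(\D^2)$, and Seto \cite{Seto} gave a positive answer. Das, Debnath and Sarkar \cite{DDS} state the question for arbitrary submodules, and prove \eqref{bcl} for all $n$ when $M$ has finite codimension. Such a submodule is the closure $[I]$ of a polynomial ideal $I$ whose zero set $Z(I)$ is a finite subset of $\D^n$ \cite{AC}. For principal ideals in two variables, Yang \cite{Yang} showed that $[R_1^*,R_2]$ is Hilbert--Schmidt, which gives control of $\cT(M)$ modulo the compact operators. In three variables this commutator need not be compact, as $[z_1+z_2]$ shows.

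In this paper we determine the dimensions in which \eqref{bcl} holds for all polynomial ideals. \emph{It holds for every non-zero ideal when $n\leq 3$. When $n\geq 4$, the polynomials}
\begin{equation}\label{pk}
p_k=(1-z_3^k)z_1+(1-z_4)z_2,\qquad k\geq 1,
\end{equation}
\emph{give pairwise non-isomorphic algebras $\cT([p_k])$, none of them isomorphic to $\cT_n$.} We also prove \eqref{bcl} in every dimension for hypersurfaces and curves in suitable position relative to the boundary of $\D^n$. The full statement is Theorem~\ref{main}.

The threshold has a simple source. If some of the variables are frozen at a point $\lambda$ of a torus, then $I$ becomes an ideal $I_\lambda$ in the remaining variables, and we will see that for most $\lambda$ its closure carries an irreducible representation of $\cT([I])$. When one variable is frozen, these slices have unique limits, because a torsion-free module over a smooth curve is flat. When one variable is left, all slices are equivalent by Beurling's theorem. For $n\leq 3$ no other proper slices of positive dimension occur. For $n=4$, slices in two variables can have inequivalent limits at one point of $\T^2$.

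The unitaries in \cite{Seto,DDS} are built explicitly from Blaschke products. We obtain ours by lifting an isomorphism of quotients through ideals of the form $C(\T^k)\otimes\cK$, using the extension theory of Pimsner, Popa and Voiculescu \cite{PPV}. This lifting technique was used for quantum $SU(3)$ by Nagy \cite{Nagy} and Giselsson \cite{Gis}. For $\cT_n$ itself, the pullback description of the quotients that we use is known from \cite{DH,HNPSZ}.

\subsection{Homogeneous Extensions}

Let $X$ be a compact metrizable space, let $\cK$ be the compact operators on $\ell^2(\mathbb N)$, and let $\mathcal{Q}(X)$ be the multiplier algebra of $C(X)\otimes\cK$ modulo $C(X)\otimes\cK$. Evaluation at $x\in X$ maps $\mathcal{Q}(X)$ onto the Calkin algebra.

\begin{defn}
Let $D$ be a separable unital $C^*$-algebra. A unital $*$-homomorphism $\tau:D\to\mathcal{Q}(X)$ is a \emph{homogeneous extension} if its evaluation at each $x\in X$ is injective. It is \emph{trivial} if it lifts to a unital $*$-homomorphism into the multiplier algebra. We write $\tau\sim\tau'$ if the two maps are conjugate by a unitary multiplier.
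\end{defn}

\begin{thm}[Section 2 in \cite{PPV}]\label{ppv}
Let $X$ be finite-dimensional. If $\tau$ and $\sigma$ are homogeneous extensions and $\sigma$ is trivial, then $\tau\oplus\sigma\sim\tau$.
\end{thm}

We use this through the following standard consequence.

\begin{lem}\label{ext}
Let $X$ be finite-dimensional. Assume that $D$ is of type $\mathrm{I}$, has a character, and has free $K$-groups. If homogeneous extensions $\tau_1,\tau_2$ induce the same boundary maps $K_*(D)\to K_{*+1}(C(X))$, then $\tau_1\sim\tau_2$.
\end{lem}

\begin{proof}
By the universal coefficient theorem \cite{RS}, $\tau_1$ and $\tau_2$ have the same class in $\mathrm{Ext}(D,C(X))=KK^1(D,C(X))$. Hence $\tau_1\oplus\sigma_1\sim\tau_2\oplus\sigma_2$, where the $\sigma_i$ lift to possibly non-unital $*$-homomorphisms. Let $\chi$ be a character. The same unitary works after $\sigma_i$ is replaced by the unital map $\sigma_i+\chi(\cdot)(1-\sigma_i(1))$. Adding a trivial homogeneous extension to both sides makes the $\sigma_i$ homogeneous, and Theorem~\ref{ppv} applies.
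\end{proof}

\section{$\cT([I])$ and the Toeplitz Algebra of the Polydisc}

The positive results are proved in two steps:
\begin{enumerate}[(i)]
\item Find all irreducible representations of $\cT([I])$.
\item Show that this list, together with an index condition, characterizes $\cT_n$.
\end{enumerate}
The counterexamples come out of step (i) and are given last.

\subsection{Ideals and Their Slices}

Throughout, $n\geq 2$ and
$$
I=pJ\subseteq\C[z_1,\dots,z_n],\qquad p\neq 0,\qquad \dim Z(J)\leq 1,\qquad M=[I].
$$
Here $p$ is a polynomial and $J$ is an ideal, possibly the unit ideal. For $n\leq 3$ every non-zero ideal has this form: take for $p$ the greatest common divisor of $I$.

If $|c|\geq 1$, $|z|\leq 1$ and $0\leq r<1$, then $|rz-c|\geq 1-r$, and so
\begin{equation}\label{gelca}
|z-c|\leq 2|rz-c|.
\end{equation}
The use of this inequality to study closures of ideals is due to Gelca \cite{Gelca}. It shows that $(z_j-c)/(rz_j-c)\to 1$ boundedly and almost everywhere on $\T^n$ as $r\to1$. Hence
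\begin{equation}\label{dense}
(z_j-c)N\ \text{ is dense in }N\text{ for every submodule $N$ and all }|c|\geq 1.
\end{equation}
Without changing $M$, we can therefore remove from $p$ all factors $z_j-c$ with $|c|=1$, and replace $J$ by its saturation with respect to these factors. \emph{We assume from now on that for $|c|=1$, the polynomial $z_j-c$ does not divide $p$ and is not a zero divisor modulo $J$.}

Since $\dim Z(J)\leq1$, any two variables are algebraically dependent modulo $J$. For $j\neq k$ we fix
\begin{equation}\label{qjk}
0\neq q_{jk}\in J\cap\C[z_j,z_k].
\end{equation}
By saturation, we can take $q_{jk}$ to have no factor $z_j-c$ or $z_k-c$ with $|c|=1$.

The letters $S$ and $T$ will denote complementary subsets of $\{1,\dots,n\}$. For $\lambda\in\T^S$, substituting $z_i=\lambda_i$ for $i\in S$ gives a polynomial $p_\lambda$ and ideals $J_\lambda$ and $I_\lambda=p_\lambda J_\lambda$ in the variables $z_j$, $j\in T$. We regard $\T^\emptyset$ as a point, at which $I_\lambda=I$. If $S\neq\emptyset$, then $J_\lambda$ has finite codimension, because $z_i-\lambda_i$ is not a zero divisor modulo $J$.

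\begin{defn}
A point $\lambda\in\T^S$ is \emph{regular} if either $|S|\leq 1$, or else $p_\lambda\neq 0$ and $J_\lambda$ has no zero in $\D^T$.
\end{defn}

Note that $p_\lambda\neq0$ at every regular point.

\subsection{Division Estimates}

Let $d$ bound the degrees of $p$ and of the $q_{jk}$ in each variable.

\begin{lem}\label{dil}
For every polynomial $h$ and $0\leq r<1$,
$$
\|p(z)\,h(z_1,\dots,rz_j,\dots,z_n)\|\leq 2^d\|ph\|.
$$
\end{lem}

\begin{proof}
Fix the other variables on the torus, at a point where $p$ is not identically zero in $z=z_j$. There is a polynomial $o(z)$ of degree at most $d$, without zeros in $\D$, such that $|o|=|p|$ on $\T$. By \eqref{gelca}, the norms in $H^2(\D)$ satisfy
$$
\|o(z)h(rz)\|\leq 2^d\|(oh)(rz)\|\leq 2^d\|oh\|.
$$
Square this and integrate over the other variables.
\end{proof}

Taking $r=0$, the map $ph\mapsto p\,h|_{z_j=0}$ extends to an idempotent on $[p]$ with kernel $z_j[p]$. For $a\in\D$ put
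$$
\beta_a(z)=\frac{a-z}{1-\bar az},\qquad k_a(z)=\frac{\sqrt{1-|a|^2}}{1-\bar az},\qquad
U_{j,a}f=k_a(z_j)\,f(\dots,\beta_a(z_j),\dots).
$$
The self-adjoint unitary $U_{j,a}$ interchanges multiplication by $z_j$ and by $\beta_a(z_j)$. It maps $[p]$ onto $[\tilde p]$, where $\tilde p=(1-\bar az_j)^d\,p(\dots,\beta_a(z_j),\dots)$ satisfies the same degree bound. Conjugating the idempotent for $\tilde p$, we get an idempotent on $[p]$,
$$
E_{j,a}(ph)=p\cdot\Big(\frac{1-|a|^2}{1-\bar az_j}\Big)^{d+1}h|_{z_j=a},\qquad \|E_{j,a}\|\leq 2^d,
$$
with kernel $\beta_a(z_j)[p]$. Thus $1-E_{j,a}=\beta_a(z_j)L_{j,a}$, where $L_{j,a}$ is a left inverse of $\beta_a(z_j)$ on $[p]$ of norm at most $1+2^d$. These operators act on $h$ in the variable $z_j$ only. They therefore commute with $z_k$, $E_{k,b}$ and $L_{k,b}$ for $k\neq j$. Applying $\prod_jE_{j,a_j}$ gives
\begin{equation}\label{point}
|h(a)|\,\|p\|\leq 2^{nd}\prod_j(1-|a_j|)^{-d-1}\,\|ph\|,\qquad a\in\D^n.
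\end{equation}
All of this applies equally to any non-zero slice $p_\lambda$.

\begin{lem}\label{div}
Suppose that for $i<n$, the polynomial $q_i=q_{in}$ has no zero with $|z_i|=1$ and $|z_n|<1/2$. Then there are an operator $G$ on $M$ and a closed subspace $M_0\subseteq M$ of finite codimension such that
$$
(1-G)M_0\subseteq z_nM,
$$
every function in $GM$ has degree at most $2d$ in $z_n$, and $\|G\|\leq C$ for a constant $C$ depending only on $n$ and $d$.
\end{lem}

\begin{proof}
Write $q_i(z_i,0)=\theta_io_i$, where $\theta_i$ is a Blaschke product of degree at most $d$ and $o_i$ is a polynomial without zeros in $\overline\D$. Put $\varphi_i=q_i/o_i$. Then
$$
\varphi_i[p]\subseteq M,\qquad \varphi_i|_{z_n=0}=\theta_i,\qquad |\varphi_i|\leq 3^d\ \text{ on }\T^2 .
$$
The last bound holds because $|\varphi_i|=\prod_l|1-z_n/w_l|$, where the roots $w_l$ of $q_i(z_i,\cdot)$ satisfy $|w_l|\geq 1/2$. Composing operators $L_{i,c}$, we obtain a left inverse $L_i$ of $\theta_i$ on $[p]$ of norm at most $(1+2^d)^d$. Put $F_i=1-\theta_iL_i$, $F_{<i}=F_1\cdots F_{i-1}$, $E=E_{n,0}$, and
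$$
G=\sum_{i<n}\varphi_iL_iF_{<i}E:\ [p]\to M.
$$
This operator has the required norm and degree bounds.

Let $M_0$ be the closure of $z_nM+\sum_k\varphi_k[p]$. It has finite codimension in $M$, since $I/(z_nI+\sum_kq_kI)$ is a finitely generated module over the finite-dimensional algebra $\C[z]/(z_n,q_1,\dots,q_{n-1})$. As $Gz_n=0$ and $z_nM$ is closed, it remains to show that $G\varphi_kf\equiv\varphi_kf$ modulo $z_nM$ for $f\in[p]$.

We have $E\varphi_k=\theta_kE$, $L_k\theta_k=1$ and $F_k\theta_k=0$. Moreover $\varphi_i\theta_ky\equiv\varphi_i\varphi_ky\equiv\varphi_k\theta_iy$ for $y\in[p]$. Therefore
\begin{align*}
G\varphi_kf&=\sum_{i<k}\varphi_i\theta_kL_iF_{<i}Ef+\varphi_kF_{<k}Ef\\
&\equiv\varphi_k\Big(\sum_{i<k}(1-F_i)F_{<i}+F_{<k}\Big)Ef=\varphi_kEf\equiv\varphi_kf.\qedhere
\end{align*}
\end{proof}

For $\zeta\in\T^S$, let $P_\zeta$ be the orthogonal projection of $H^2(\D^T)$ onto $[I_\zeta]$.

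\begin{lem}\label{cont}
Let $S,T\neq\emptyset$ and let $\lambda\in\T^S$ be regular. If $x\perp[I_\lambda]$, then $\|P_\zeta x\|\to0$ as $\zeta\to\lambda$.
\end{lem}

\begin{proof}
We have $\|P_\zeta x\|^2=\langle P_\zeta x,x\rangle$. So it suffices to show that if $\zeta_k\to\lambda$ and $f_k\in[I_{\zeta_k}]$ converge weakly to $f$, then $f\in[I_\lambda]$. We may assume that $f_k=p_{\zeta_k}h_k$ with $h_k\in J_{\zeta_k}$. Since $p_\lambda\neq0$, \eqref{point} lets us assume that $h_k\to h$ locally uniformly on $\D^T$. Then $f=p_\lambda h$. Applying Lemma~\ref{dil} to $p_{\zeta_k}h_k$ in each variable and letting $k\to\infty$, we see that the functions $p_\lambda h(r\,\cdot)\in[p_\lambda]$ are bounded in norm for $r<1$. They converge weakly to $f$ as $r\to1$, so $f\in[p_\lambda]$.

Next we show that $h\in J_\lambda\mathcal O_b$ for each zero $b\in\D^T$ of $J_\lambda$, where $\mathcal O_b$ is the ring of holomorphic germs at $b$. By regularity, such a zero can occur only when $S=\{i\}$. By the Weierstrass finiteness theorem, $\mathcal O_{(\lambda,b)}/J\mathcal O_{(\lambda,b)}$ is a finitely generated module over $\C\{z_i-\lambda\}$. It is torsion-free, because $z_i-\lambda$ is not a zero divisor modulo $J$ and $\mathcal O_{(\lambda,b)}$ is flat over the polynomial ring. Hence it is free. In a basis, the variables $z_j$, $j\in T$, act by commuting matrices $Y_j(\zeta)$, and the unit is a vector $y(\zeta)$, all holomorphic on a disc around $\lambda$. On this disc $g_\zeta(Y(\zeta))y(\zeta)=0$ for all $g\in J$. So $h_k(Y(\zeta_k))y(\zeta_k)=0$ for large $k$. Each $Y_j(\lambda)-b_j$ is nilpotent, so Cauchy's formula on a small torus around $b$ gives $h(Y(\lambda))y(\lambda)=0$. This says that $h\in J_\lambda\mathcal O_b$.

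Write $J_\lambda=J'J''$, where $J'$ is the intersection of the primary components at points of $\D^T$, and $J''$ is that of the others. The ideal $J''$ contains a product of factors $z_j-c$ with $|c|\geq1$, so $[I_\lambda]=[p_\lambda J']$ by \eqref{dense}. Choose polynomials $g_k$ with $p_\lambda g_k\to f$ in norm. Then $g_k\to h$ locally uniformly by \eqref{point}. Hence the classes of $g_k$ in the finite-dimensional space $\C[z_T]/J'=\bigoplus_b\mathcal O_b/J_\lambda\mathcal O_b$ tend to $0$. Subtracting a null sequence from a fixed linear complement of $J'$, we may assume that $g_k\in J'$. Thus $f\in[I_\lambda]$.
\end{proof}

\subsection{Representation Theory of $\cT([I])$}

Fix a free ultrafilter on $\mathbb N$, and let $\cM\subseteq\cH$ be the Hilbert space ultrapowers of $M\subseteq H^2(\D^n)$. The algebra $\cT(M)$ acts on $\cM$. The $z_j$ act on $\cH$ as doubly commuting isometries. Let $\cH=\cH_j^s\oplus\cH_j^u$ be the Wold decomposition of $z_j$ into its shift and unitary parts, and let $Q_j$ be the projection onto $\cH_j^u$. The next proposition is the main analytic step.

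\begin{prop}\label{split}
For each $j$ we have $Q_j\cM\subseteq\cM$, and $R_j$ is unitary on $Q_j\cM$.
\end{prop}

\begin{proof}
We may take $j=n$, and we drop this index from the notation. Let
$$
\Sigma=\{w\in\D\ :\ q_{in}(\zeta,w)=0\text{ for some $i<n$ and some }\zeta\in\T\}.
$$
For each $\zeta\in\T$ only finitely many $w$ occur, so $\Sigma$ is a semialgebraic set of dimension at most one. Then $\overline\Sigma\setminus\Sigma$ is finite, and hence so is $\overline\Sigma\cap\T$.

Let $\mu\in\T\setminus\overline\Sigma$ and $a=r\mu$. For $r$ close to $1$, the disc $\beta_a(\{|w|<1/2\})$ misses $\Sigma$. Lemma~\ref{div} then applies to $U_{n,a}M$, which is again the closure of an ideal of our form, with $\tilde p$ and $\tilde q_{in}$ in place of $p$ and $q_{in}$. Conjugating back, we get an operator $G$ on $M$ with $\|G\|\leq C$ and a closed subspace $M_0$ of finite codimension such that $(1-G)M_0\subseteq\beta_a(z)M$. Moreover, $GM\subseteq H^2(\D^{n-1})\otimes F$ for a finite-dimensional space $F\subseteq H^2(\D)$.

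The ultrapower of $H^2(\D^{n-1})\otimes F$ lies in $\cH^s$, since $z^{*k}\to0$ uniformly on the unit ball of this space. The same is true of the finite-dimensional space $M\ominus M_0$. Consequently every $v\in\cM$ can be written as
\begin{equation}\label{decomp}
v=m+\beta_a(z)v',\qquad m\in\cM\cap\cH^s,\quad v'\in\cM,\quad \|m\|\leq(1+C)\|v\|.
\end{equation}
The constant does not depend on $a$.

Let $W=\cM\ominus z\cM$, and write the Wold decomposition of $z$ on $\cM$ as $\cM=\mathcal P\oplus\mathcal U$, with $\mathcal P=H^2(\D,W)$. Clearly $\mathcal U\subseteq\cH^u$, and so $\cM\cap\cH^s\subseteq\mathcal P$. We will show that $QW=0$. Then $Q\mathcal P=0$ and $Q\cM=\mathcal U$, as required.

The form $\langle Qx,y\rangle$ on $\mathcal P$ is invariant under the shift. It is therefore the restriction of the form of a bounded operator $\Gamma$ on $L^2(\T,W)$ commuting with $z$. Fix $w\in W$ and put $\psi=\Gamma w$. By Lebesgue differentiation, for almost every $\mu$ the Poisson integral
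$$
\|k_a(\psi-\psi(\mu))\|^2=\int_\T|k_a(\zeta)|^2\,\|\psi(\zeta)-\psi(\mu)\|^2\,\frac{|d\zeta|}{2\pi}
$$
tends to $0$ as $a=r\mu\to\mu$. Take such a $\mu\notin\overline\Sigma$ and apply \eqref{decomp} to $v=k_a\psi(\mu)\in\mathcal P$. This vector is orthogonal to $\beta_a(z)\cM$. Also $\langle m,k_a\psi\rangle=\langle m,\Gamma k_aw\rangle=\langle Qm,k_aw\rangle=0$. Hence
$$
\|v\|^2=\langle m,v-k_a\psi\rangle\leq(1+C)\,\|v\|\,\|k_a(\psi-\psi(\mu))\|.
$$
Since $\|v\|=\|\psi(\mu)\|$, letting $r\to1$ gives $\psi(\mu)=0$. Thus $\psi=0$, and $\|Qw\|^2=\langle\psi,w\rangle=0$.
\end{proof}

A unitary member of a commuting family of isometries also commutes with their adjoints. If the family is irreducible, that member is therefore a scalar.

\begin{defn}
Let $A$ be a $C^*$-algebra generated by commuting isometries $V_1,\dots,V_n$. An irreducible representation $\pi$ of $A$ has \emph{type} $\lambda\in\T^S$ if $\pi(V_i)=\lambda_i$ for $i\in S$, and $\pi(V_j)$ is not unitary for $j\in T$.
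\end{defn}

Every non-zero submodule $N$ is irreducible for $\cT(N)$. Indeed, if $f$ and $g$ lie in orthogonal submodules, then all Fourier coefficients of $f\bar g$ vanish, so $f=0$ or $g=0$.

\begin{lem}\label{exist}
If a submodule $N\subseteq H^2(\D^n)$ contains a polynomial $q\neq0$, then $\cT(N)$ has an irreducible representation of every type.
\end{lem}

\begin{proof}
Let $\lambda\in\T^S$. In the ultrapower of $N$, let $\mathcal N$ be the space of all $v$ with $z_iv=\lambda_iv$ for $i\in S$. This space is reducing, since $R_iv=\lambda_iv$ is equivalent to $R_i^*v=\bar\lambda_iv$. After normalization, the functions $q\prod_{i\in S}(1+\bar\lambda_iz_i)^k$ define a unit vector $v\in\mathcal N$ of bounded degree in the variables $z_j$, $j\in T$. If $\sum_{j\in T}R_jR_j^*$ were invertible on $\mathcal N$, then $\mathcal N=\sum_{j\in T}z_j\mathcal N$, and iterating this would give $v\perp\mathcal N$. So this element fails to be invertible in some irreducible representation of $\cT(N)|_{\mathcal N}$. That representation has type $\lambda$.
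\end{proof}

For $\lambda\in\T^S$, let $\cE_\lambda\neq0$ be the joint eigenspace $\{z_i\eta=\lambda_i\eta,\ i\in S\}$ in the ultrapower of $H^2(\D^S)$. The space $\bigcap_{j\in T}\cH_j^s$ is the tensor product of $H^2(\D^T)$ with that ultrapower. We put
$$
\cH_\lambda=H^2(\D^T)\otimes\cE_\lambda\subseteq\cH,\qquad \cM_\lambda=\cM\cap\cH_\lambda.
$$
By Proposition~\ref{split}, the projections $Q_j|_\cM$ commute with $\cT(M)$. So $\cM_\lambda$ reduces $\cT(M)$. Since $f\eta=f_\lambda\otimes\eta$ for $f\in I$ and $\eta\in\cE_\lambda$, we have
\begin{equation}\label{incl}
[I_\lambda]\otimes\cE_\lambda\subseteq\cM_\lambda .
\end{equation}

\begin{prop}\label{reps}
Let $\lambda\in\T^S$.
\begin{enumerate}[(a)]
\item Every irreducible representation of $\cT(M)$ of type $\lambda$ is contained in $\cM_\lambda$.
\item If $|T|\leq1$ or $\lambda$ is regular, then up to equivalence there is exactly one such representation $\pi_\lambda$. It acts on $H^2(\D^T)$ if $|T|\leq 1$ and on $[I_\lambda]$ otherwise, with $\pi_\lambda(R_j)=z_j$ for $j\in T$.
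\end{enumerate}
\end{prop}

\begin{proof}
(a) Every pure state of the separable algebra $\cT(M)$ is the limit of a sequence of vector states on $M$ \cite[3.4.1]{Dix}, and hence is a vector state on $\cM$. So an irreducible representation $\pi$ of type $\lambda$ is contained in $\cM$. Let $j\in T$. If $Q_j$ did not vanish on the space of $\pi$, then $\pi$ would be equivalent to a subrepresentation of $Q_j\cM$, where $R_j$ is unitary. Hence the space of $\pi$ lies in $\cM_\lambda$.

(b) Existence is Lemma~\ref{exist}. For $|T|\leq1$, uniqueness follows from the Wold decomposition. For $|T|\geq 2$, it is enough by (a) to prove equality in \eqref{incl}. This is clear if $S=\emptyset$. Otherwise, let $x\perp[I_\lambda]$ and $\varepsilon>0$. By Lemma~\ref{cont} there is $C_\varepsilon$ such that $\|P_\zeta x\|\leq\varepsilon+C_\varepsilon\sum_{i\in S}|\zeta_i-\lambda_i|$ on $\T^S$. For $f\in I$ we have $|\langle f_\zeta,x\rangle|\leq\|f_\zeta\|\|P_\zeta x\|$. Integration over $\T^S$ gives
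$$
|\langle f,x\otimes\eta\rangle|\leq\|f\|\Big(\varepsilon\|\eta\|+C_\varepsilon\sum_{i\in S}\|(z_i-\lambda_i)\eta\|\Big),\qquad\eta\in H^2(\D^S).
$$
This inequality passes to the ultrapowers, and shows that $x\otimes\cE_\lambda\perp\cM$.
\end{proof}

\subsection{A Characterization of $\cT_n$}

\begin{prop}\label{rec}
Let $A$ be a $C^*$-algebra generated by commuting isometries $V_1,\dots,V_n$. Assume the following for all $S$ and all $\lambda\in\T^S$.
\begin{enumerate}[(R1)]
\item Up to equivalence there is exactly one irreducible representation $\pi_\lambda$ of type $\lambda$. If the tuple $\mu$ extends $\lambda$, then $\ker\pi_\lambda\subseteq\ker\pi_\mu$.
\item The spectrum of $\sum_{j\in T}V_jV_j^*$ does not accumulate at $0$. If $e_T\in A$ is its spectral projection at $0$, then $\pi_\lambda(e_T)$ has rank one.
\item For $i\in T$, the compression of $\pi_\lambda(V_i)$ to the range of $\pi_\lambda(e_{T\setminus i})$ is injective.
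\end{enumerate}
Then the representation belonging to $S=\emptyset$ is faithful, and its image is unitarily equivalent to $\cT_n$.
\end{prop}

\begin{proof}
Let $\fa_j$ be the closed ideal generated by $1-V_jV_j^*$, in $A$ or in any of its quotients. Put
$$
A_S=A\Big/\sum_{i\in S}\fa_i,\qquad K_S=\bigcap_{j\in T}\fa_j\subseteq A_S,\qquad\partial A_S=A_S/K_S.
$$
The central unitaries $V_i$, $i\in S$, make $A_S$ a $C(\T^S)$-algebra. The algebra $B=\cT_n$ also satisfies (R1)--(R3), and we use the corresponding notation for it.

\emph{The ideals $K_S$.} Let $T\neq\emptyset$. The irreducible representations of $K_S$ are the restrictions of the $\pi_\lambda$, $\lambda\in\T^S$. By (R1), $K_S$ is an essential ideal of $A_S$. We have $e_T\in K_S$, as $e_T\leq 1-V_jV_j^*$ for $j\in T$. By (R2), $e_T$ is full in $K_S$ and $e_TK_Se_T$ is commutative. The natural map $C(\T^S)\to e_TK_Se_T$ is bijective on spectra, so it is an isomorphism. Hence $K_S$ is the algebra of compact operators on the Hilbert $C(\T^S)$-module $K_Se_T$. This module is a separable continuous field of infinite-dimensional Hilbert spaces over a finite-dimensional space, so it is trivial by the theorem of Dixmier and Douady \cite[10.8.7]{Dix}. We can thus identify
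$$
K_S=C(\T^S)\otimes\cK
$$
so that $e_T$ is the projection onto a continuous field of unit vectors. In particular $[e_T]=1$ in $K_0(C(\T^S))$.

\emph{The induction.} By downward induction on $|S|$ we construct $C(\T^S)$-linear isomorphisms $\phi_S:A_S\to B_S$ such that
\begin{itemize}
\item they commute with the quotient maps $A_S\to A_{S\cup j}$ and $B_S\to B_{S\cup j}$;
\item $\phi_S(e_T)$ is Murray--von Neumann equivalent to $e_T^B$.
\end{itemize}
For $T=\emptyset$ both algebras are $C(\T^n)$, and we take the identity.

Let $T\neq\emptyset$. The closed ideals of a $C^*$-algebra form a distributive lattice, so the Chinese remainder theorem gives
$$
\partial A_S=\Big\{(x_j)\in\bigoplus_{j\in T}A_{S\cup j}\ :\ x_j=x_k\text{ in }A_{S\cup\{j,k\}}\text{ for all }j,k\Big\},
$$
and likewise for $B$. The maps $\phi_{S\cup j}$ therefore combine to a $C(\T^S)$-linear isomorphism
$$
\psi:\partial A_S\to\partial B_S=C(\T^S)\otimes D,\qquad D=\cT_{|T|}/\cK,
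$$
which preserves each $\fa_j$. Let $\tau_A,\tau_B:D\to\mathcal Q(\T^S)$ be obtained by evaluating the Busby maps of $A_S$ and $B_S$ at $\psi^{-1}(1\otimes y)$ and at $1\otimes y$ respectively, for $y\in D$. We will show that $\tau_A\sim\tau_B$.

\emph{Homogeneity.} Let $x\in A_S$ lift $\psi^{-1}(1\otimes y)$, and suppose that $\pi_\lambda(x)$ is compact. After subtracting an element of $K_S$, we have $\pi_\lambda(x)=0$. By (R1), $x$ vanishes in every irreducible representation in which $V_i=\lambda_i$ for $i\in S$. Since $\psi$ is $C(\T^S)$-linear, $y=0$. So $\tau_A$ is homogeneous, and so is $\tau_B$.

\emph{The boundary maps.} We have $K_0(\cT_{|T|})=\mathbb Z[1]$ and $K_1(\cT_{|T|})=0$, and a rank one projection has class $0$. Hence $K_0(D)=\mathbb Z[1]$, and the Fredholm index identifies $K_1(D)$ with $\mathbb Z$. Both boundary maps vanish on $[1]$. Fix $i\in T$. Then $K_1(D)$ is generated by the unitary $z_ie^B_{T\setminus i}+1-e^B_{T\setminus i}$, which has index $-1$ for $\tau_B$.

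Consider the projections $f=e_{T\setminus i}$ and $f'=\psi^{-1}(e^B_{T\setminus i})$ in $\partial A_S$. They lie in the ideal $\bigcap_{j\in T\setminus i}\fa_j$. This ideal meets $\fa_i$ in $0$, so it maps isomorphically onto $K_{S\cup i}$. Thus $V_i$ acts on it as a central unitary multiplier, and $f$ and $f'$ are equivalent in it by the induction hypothesis. It follows that
$$
[V_if'+1-f']=[V_if+1-f]\quad\text{in }K_1(\partial A_S).
$$
The second unitary lifts to $x=e_{T\setminus i}V_ie_{T\setminus i}+1-e_{T\setminus i}\in A_S$. For $\lambda\in\T^S$, the operator $\pi_\lambda(x)$ is Fredholm, and it is injective by (R3). The range of $\pi_\lambda(e_{T\setminus i})$ is invariant under $\pi_\lambda(V_i)^*$, so the kernel of $\pi_\lambda(x)^*$ is the range of $\pi_\lambda(e_T)$. In all other irreducible representations of $A_S$, the element $x$ is unitary. Hence $x^*x$ is invertible, and $v=x(x^*x)^{-1/2}$ is an isometric lift with $1-vv^*=e_T$. So the generator has index $-[e_T]=-1$ for $\tau_A$ as well.

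\emph{Conclusion.} The algebra $D$ is of type I and has a character. By Lemma~\ref{ext}, a unitary multiplier $u$ of $C(\T^S)\otimes\cK$ conjugates $\tau_A$ to $\tau_B$. Since $u$ commutes with $C(\T^S)$, it intertwines the full Busby maps along $\psi$. Both extensions are essential, so $\phi_S=\operatorname{Ad}u$ is a $C(\T^S)$-linear isomorphism $A_S\to B_S$ inducing $\psi$. The projections $ue_Tu^*$ and $e_T^B$ are equivalent, as each is the projection onto a continuous field of unit vectors. This completes the induction. The case $S=\emptyset$ is the proposition.
\end{proof}

\subsection{Proof that $\cT([I])\cong\cT_n$}

\begin{prop}\label{pos}
If every $\lambda\in\T^S$ with $2\leq|S|\leq n-2$ is regular, then $\cT(M)$ is unitarily equivalent to $\cT_n$.
\end{prop}

\begin{proof}
Choose $a\in\D^n$ at which none of the polynomials \eqref{qjk} vanishes. The commuting isometries $V_j=\beta_{a_j}(R_j)$ generate $\cT(M)$. Passing from the $R_j$ to the $V_j$ only relabels the types, and we keep the old labels. We check the conditions of Proposition~\ref{rec}.

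(R1) Existence and uniqueness of $\pi_\lambda$ follow from Proposition~\ref{reps}. The image of $\pi_\lambda$ is $\cT([I_\lambda])$, $\cT_1$ or $\C$, and by Lemma~\ref{exist} it has irreducible representations of all types. By uniqueness, $\pi_\mu$ factors through $\pi_\lambda$ whenever $\mu$ extends $\lambda$.

Conditions (R2) and (R3) are clear for $|T|\leq1$, so let $|T|\geq2$. For a set $T'$ of indices, let $\m_{T'}$ be the ideal generated by $z_j-a_j$, $j\in T'$, and put $E_{T'}=\prod_{j\in T'}E_{j,a_j}$. For any submodule $N$ we have $\m_{T'}N=\sum_{j\in T'}\beta_{a_j}(z_j)N$, where no closure is taken. Choose distinct $j,k\in T$ and let $g=q_{jk}/q_{jk}(a)$.

Let $(N,H)$ be either $(M,[p])$ or $([I_\lambda],[p_\lambda])$. In both cases
$$
gH\subseteq N\subseteq H,\qquad 1-g\in\m_T,\qquad \m_{T'}H=\ker E_{T'}\quad(T'\subseteq T).
$$
The last equality follows by writing $1-E_{T'}$ as a telescoping sum.

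(R2) If $f\in N\cap\m_TH$, then $f=gf+(1-g)f\in\m_TN$. Hence $\m_TN=N\cap\ker E_T$, which is closed. For $N=M$ this gives the spectral gap. For $N=[I_\lambda]$, the operator $E_T$ has rank one and does not vanish on $gp_\lambda\in N$. So $\m_TN$ has codimension one in $N$, and $\pi_\lambda(e_T)$ has rank one.

(R3) Let $N=[I_\lambda]$ and $T'=T\setminus i$. We must show that if $f\in N$ and $(z_i-a_i)f\in\m_{T'}N$, then $f\in\m_{T'}N$. Since $E_{T'}$ commutes with $z_i$, we get $E_{T'}f=0$, and so $gf\in g\,\m_{T'}H\subseteq\m_{T'}N$. Also $(1-g)f\in\m_Tf\subseteq\m_{T'}N$. Adding the two gives the claim.

The representation belonging to $S=\emptyset$ is the given one on $M$, so Proposition~\ref{rec} finishes the proof.
\end{proof}

\subsection{Four or More Variables}

The characters of $\cT(M)$ are the points of $\T^n$. For an irreducible representation $\pi$, let $\ch(\pi)$ be the set of characters that vanish on $\ker\pi$. If $\pi$ has type $\lambda\in\T^S$, then
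\begin{equation}\label{ch}
\ch(\pi)=\{\lambda\}\times\T^T.
\end{equation}
One inclusion is obvious. For the other, Proposition~\ref{reps}(a) realizes $\pi$ on an invariant subspace of $H^2(\D^T)\otimes\cE_\lambda$. A vector $v\neq0$ in it has non-zero boundary values almost everywhere. So for $\mu\in\T^T$, the vectors $\prod_{j\in T}(1+\bar\mu_jz_j)^kv$ become approximate joint eigenvectors after normalization, and their vector states converge to the character $(\lambda,\mu)$.

Call a set of characters \emph{ambiguous} if it equals $\ch(\pi)$ for two irreducible representations $\pi$ with different kernels. The number of maximal ambiguous sets is an invariant of the abstract $C^*$-algebra. The algebra $\cT_n$ has no ambiguous sets.

We will also use the following observation. For a fixed submodule $N\subseteq H^2(\D^T)$, consider the $\zeta\in\T^S$ for which
\begin{equation}\label{closed}
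R_i\mapsto\zeta_i\quad(i\in S),\qquad R_j\mapsto z_j|_N\quad(j\in T)
\end{equation}
extends to a representation of $\cT(M)$. These $\zeta$ form a closed set, since the norm of the image of a $*$-polynomial is continuous in $\zeta$.

\begin{prop}\label{neg}
For $n\geq4$ and $p_k$ as in \eqref{pk}, the algebra $\cT([p_k])$ has exactly $k$ maximal ambiguous sets.
\end{prop}

\begin{proof}
First let $n=4$. A slice $(p_k)_\lambda$ with $|S|=2$ vanishes identically only when $S=\{3,4\}$ and $\lambda_3^k=\lambda_4=1$. By Proposition~\ref{reps}(b) and \eqref{ch}, only these $k$ points can give ambiguous sets.

Let $\lambda$ be one of them. For $t\in\T$ with $t^k\neq1$, the points $(t,1)$ and $(t,t^k)$ are regular, with slices $[z_1]$ and $[z_1+z_2]$. Letting $t\to\lambda_3$, we see that \eqref{closed} defines irreducible representations of type $\lambda$ on both $[z_1]$ and $[z_1+z_2]$. The commutator $[R_1^*,R_2]$ vanishes in the first. In the second, for $q=z_1+z_2$, we have $R_1^*q=0$ and $\langle R_1^*R_2q,q\rangle=\langle z_2q,z_1q\rangle=1$. So the kernels differ, and there are exactly $k$ ambiguous sets. They are pairwise disjoint.

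For $n>4$, the algebra is the tensor product of the four-variable one with the type I algebra $\cT_{n-4}$. Its irreducible representations are therefore tensor products. Its maximal ambiguous sets are the products of the $k$ sets above with $\T^{n-4}$.
\end{proof}

For curves, the hypothesis of Proposition~\ref{pos} is close to necessary.

\begin{prop}\label{curve}
Let $I=J$. If the closure of $Z(J)\cap\D^n$ meets a face $\T^S\times\D^T$ with $2\leq|S|\leq n-2$, then $\cT(M)$ is not isomorphic to $\cT_n$.
\end{prop}

\begin{proof}
Let $w_m\in Z(J)\cap\D^n$ converge to $(\lambda,b)\in\T^S\times\D^T$. The normalized Szeg\H{o} kernels at the points $w_m$ define a unit vector of $\cH_\lambda$ orthogonal to $\cM$. So $\cM_\lambda\neq\cH_\lambda$.

By \eqref{qjk}, applied to two variables in $S$, we have $J_\zeta=(1)$ for a dense set of $\zeta\in\T^S$. Hence \eqref{closed}, with $N=H^2(\D^T)$, defines a representation at every $\zeta$, and in particular at $\lambda$. Suppose that $\cT(M)$ has no ambiguous sets. By \eqref{ch}, every irreducible representation whose type extends $\lambda$ then factors through this one. So the shifts $R_j$, $j\in T$, doubly commute on $\cM_\lambda$. It follows that $\cM_\lambda=\bigoplus_{\alpha\in\mathbb N^T}z^\alpha W$, where $W$ is their joint wandering subspace.

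In $L^2(\T^T)\otimes\cE_\lambda$, the spaces $z^\alpha W$, $\alpha\in\mathbb Z^T$, are mutually orthogonal. Let $\mathcal N_j$ be the closure of $\bigcup_mz_j^{-m}\cM_\lambda$. Then $\cM_\lambda=\mathcal N_j\cap\mathcal N_k$ for distinct $j,k\in T$. The ideal $J_\lambda$ contains a non-zero polynomial $r(z_j)$, and $r(z_j)\cH_\lambda\subseteq\cM_\lambda$ by \eqref{incl}. As $rL^2(\T)$ is dense in $L^2(\T)$, we get $\cH_\lambda\subseteq\mathcal N_j$ for each $j\in T$. Thus $\cM_\lambda=\cH_\lambda$, a contradiction.
\end{proof}

For example, Proposition~\ref{curve} applies to the ideal $(z_1,z_2,z_3-z_4)$ of a line in $\C^4$. We can now collect the results, with no normalization assumed on $p$ and $J$.

\begin{thm}\label{main}
Let $I$ be a non-zero ideal in $\C[z_1,\dots,z_n]$.
\begin{enumerate}[(a)]
\item If $n\leq3$, then $\cT([I])$ is unitarily equivalent to $\cT_n$.
\item The same holds for any $n$ if $I=pJ$ with $\dim Z(J)\leq1$, provided that for all $S$ with $2\leq|S|\leq n-2$, the set $Z(J)$ misses $\T^S\times\D^T$ and no slice $p_\lambda$, $\lambda\in\T^S$, is identically zero.
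\item If $n\geq4$, then the algebras $\cT_n,\cT([p_1]),\cT([p_2]),\dots$ are pairwise non-isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
The case $n=1$ is Beurling's theorem. For $n\geq2$, the normalization in Section~2.1 replaces $p$ by a divisor and $J$ by a larger ideal, so it preserves the hypothesis of (b). Thus (b) follows from Proposition~\ref{pos}. For $n\leq 3$ every ideal has the form $pJ$ with $\dim Z(J)\leq 1$, and there is no $S$ with $2\leq|S|\leq n-2$. This gives (a). Part (c) follows from Proposition~\ref{neg}.
\end{proof}

\begin{rem}
Part (b) contains the theorem of \cite{DDS}, as the case where $p=1$ and $Z(J)$ is a finite subset of $\D^n$. It also covers $[p]$ whenever $p$ has total degree $m$ and contains all the monomials $z_1^m,\dots,z_n^m$, which is a generic condition. Its hypothesis is not necessary: by (a) and a tensor product decomposition, $[z_1-z_2]$ satisfies \eqref{bcl} for every $n\geq 2$. We do not have a description of all the ideals that satisfy \eqref{bcl} when $n\geq4$.
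\end{rem}

\end{document}
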